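\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{\bf Factoring polynomials modulo $p^4$ by expanding $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwivedi, Mittal and Saxena (ISSAC'19) showed that a univariate integral polynomial $f$ can be factored modulo $p^k$, for $k\le4$, in randomized poly($\deg f,\log p$) time. Their proof passes through a bivariate equation, whose solutions are then sorted by valuation. We give a short proof that needs neither step. In the only hard case, $f$ is a power of an irreducible $\varphi$ modulo $p$. We observe that such an $f$, if reducible, is divisible by $\varphi$ or by an {\em Eisenstein} polynomial. Modulo an Eisenstein polynomial, the prime $p$ has an expansion in base $\varphi$, and its digits can be found one at a time, like the digits of a root.

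This search finds Eisenstein factors in polynomial time for every $k$. The same subroutine also gives the second theorem of Dwivedi, Mittal and Saxena, which describes and counts all the lifts of a factor of $f\bmod p$ when $k\le4$.
\end{abstract}

\noindent
{\bf Keywords:} polynomial factoring, prime power, Eisenstein polynomial, root finding, Hensel lifting.

\section{Introduction}

Over a finite field, univariate polynomials can be factored in randomized polynomial time \cite{CZ81}. Over the ring $\Z/\gen{p^k}$ factorization is no longer unique, and we know of no general solution to the following problem.

\smallskip\noindent
{\bf Problem:} On input $f\in\Z[x]$, a prime $p$ and $k\ge1$, write $f\bmod p^k$ as a product of irreducibles in randomized poly($\deg f,k\log p$) time.

\smallskip
Hensel lifting reduces the problem to the case $f\equiv\varphi^e\bmod p$, with $\varphi$ irreducible modulo $p$. In that case a factorization may survive several powers of $p$ and then fail to lift.

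\smallskip\noindent
{\bf Example.} Both polynomials $f_\pm=(x^2+3)^2\pm27$ are squares modulo $3^3$. Modulo $3^4$ we have $f_+\equiv(x^2+3x+48)(x^2-3x+48)$, whereas $f_-$ is irreducible.

\smallskip
Dwivedi, Mittal and Saxena \cite{DMS21} solved the problem for $k\le4$.

\smallskip
{\em We give a short proof of their theorem. We look only for Eisenstein factors, and we find those by a univariate digit-by-digit search.}

\subsection{Previously known results}

When $k$ is large compared with the $p$-adic valuation of the discriminant of $f$, von zur Gathen and Hartlieb \cite{GH98} reduce the problem to $p$-adic factoring. S\u{a}l\u{a}gean \cite{Sal05} solved the case $k=2$ with a criterion of Eisenstein type. The case $k=3$ was raised by Sircana \cite{Sir17}.

For every $k$, Berthomieu, Lecerf and Quintin \cite{BLQ13} find all the {\em roots} of $f\bmod p^k$. They determine a root one digit at a time, and bound the search tree by counting multiplicities. For power series this method goes back to Roth and Ruckenstein \cite{RR00}.

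The closest work is \cite{DMS21}, whose proof is the only one we know for $k=4$. It first encodes the factors $\varphi^a-py$ as the roots of an auxiliary cubic $E(y)$ modulo $\gen{p^4,\varphi^{4a}}$. It then writes $y=y_0+py_1$, restricts $y_0$ with the root finder of \cite{BLQ13}, and arrives at a bivariate equation $E_1(y_0)+E_2(y_0)y_1\equiv0$. This equation is solved by guessing the valuation of $E_2(y_0)$, making two more nested calls to the root finder, and removing a set of bad roots.

Later work concerns restricted factors: those that stay irreducible modulo $p$ \cite{DMS19}, and those of low degree when $k$ is constant \cite{CDS24}.

\subsection{Our results}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[\cite{DMS21}]\label{thm1}
For a prime $p$, an integer $k\le4$ and $f\in\Z[x]$, one can factor $f\bmod p^k$ into irreducibles, and in particular test its irreducibility, in randomized poly$(\deg f,\log p)$ time.
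\end{theorem}

We also reprove the companion theorem. It is not needed for Theorem \ref{thm1}.

\begin{theorem}[\cite{DMS21}]\label{thm2}
Let $k\le4$, let $f\bmod p$ be a power of an irreducible, and let $\tilde g$ divide $f\bmod p$. The factors of $f\bmod p^k$ that lift $\tilde g$ can be compactly described, and counted up to units, in randomized poly$(\deg f,\log p)$ time.
\end{theorem}

Let $\varphi$ be monic and irreducible modulo $p$. We call $\varphi^a-pu$ an {\em Eisenstein polynomial} if $a\ge1$ and $u\in\Z[x]$ lies outside the ideal $\gen{p,\varphi}$. On the way to Theorem \ref{thm1} we obtain the following, with no restriction on $k$.

\begin{theorem}\label{thm3}
Let $k\ge1$, $f\equiv\varphi^e\bmod p$ and $1\le a\le e$. In randomized poly$(\deg f,k\log p)$ time one can find an Eisenstein factor $\varphi^a-pu$ of $f\bmod p^k$, or report that none exists.
\end{theorem}

\noindent
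{\bf Remarks. 1)} The only result we use without proof is factoring over finite fields (Appendix \ref{app}). It is also the only source of randomness.

{\bf 2)} The proofs are unchanged if $\Z$ and $p$ are replaced by $\F_p[z]$ and an irreducible $\psi(z)$. So they also cover the rings $\F_p[z]/\gen{\psi^k}$ mentioned in \cite{DMS21}.

\subsection{Proof technique-- Expanding $p$ in base $\varphi$}

\noindent
{\bf Technique 1:} {\em Look at the constant term.} If neither of two complementary factors is Eisenstein, then each contributes $p^2$ to the remainder of $f$ modulo $\varphi$. For $k\le4$ this makes $\varphi$ itself a factor. This is the argument behind the Sch\"onemann--Eisenstein criterion, with $p^2$ in place of $p$. The constant term is split in a similar way when factoring in $\Z[[x]]$ \cite{BGW11}.

\medskip\noindent
{\bf Technique 2:} {\em Solve for $p$.} In an Eisenstein relation $\varphi^a=pu$ the element $u$ is invertible, so the relation can be read as $p=\varphi^ay$. Then every element has a single expansion in base $\varphi$, and there are no separate $p$-adic coordinates $y_0,y_1$ to solve for. Such expansions are classical in ramified extensions \cite[Ch.~I--II]{Ser79}. Here the expansion of $p$ is the unknown, and we find it by adapting the search and the multiplicity count of \cite{RR00,BLQ13}.

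\subsection{Proof overview}

\noindent
{\bf Proof idea of Theorems \ref{thm1} and \ref{thm3}:} After testing whether $\varphi$ divides $f$, only Eisenstein factors need to be considered (Lemma \ref{lem-dich}). These correspond to the units $y$ with
\[ f\equiv0\bmod\gen{p-\varphi^ay,\ \varphi^{ak}} \]
(Theorem \ref{thm-red}). The unknown now sits in the modulus, where it governs the carries of base-$\varphi$ arithmetic. Carries move only towards higher digits. So each digit of $y$ is a root of a polynomial over a finite field, determined by the earlier digits, and the usual bound on the search tree still holds (Theorem \ref{thm-root}).

In the example above, take $\varphi=x$ and $a=2$. Modulo $3-x^2y$ we have $f_\pm\equiv x^4(1+y)^2\pm x^6y^3$, so $y=2+xz$. A carry gives $1+y=3+xz\equiv x(z+xy)$, and hence $f_\pm\equiv x^6\big((z+xy)^2\pm y^3\big)$. The next digit must therefore solve $z^2\pm8=0$ in $\F_3$. This is possible for $f_+$ and impossible for $f_-$.

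\medskip\noindent
{\bf Proof idea of Theorem \ref{thm2}:} Reducing $f$ modulo a candidate factor leaves $p^2$ times a quadratic. This leads in a few lines to the bivariate equation of \cite{DMS21}. We then solve that equation by valuations, as they do.

\section{Preliminaries}

A polynomial is a unit modulo $p^k$ exactly when it is a nonzero constant modulo $p$. A nonzero non-unit is {\em irreducible} if it is not a product of two non-units.

Fix a monic $\varphi\in\Z[x]$, irreducible modulo $p$, with coefficients in $\{0,\ldots,p-1\}$. Put $\m=\gen{p,\varphi}$ and $\F_q=\Z[x]/\m$. A bar denotes reduction modulo $\m$.

\smallskip{\bf Digits and representatives.}
A {\em digit} is a polynomial in $x$ of degree less than $\deg\varphi$ with coefficients in $\{0,\ldots,p-1\}$. Each element of $\F_q$ is the image of exactly one digit. Let $D_n$ be the set of {\em strings} $c_0+c_1\varphi+\cdots+c_{n-1}\varphi^{n-1}$ with digits $c_i$, and let $D=\bigcup_nD_n$. For $b\in D_n$, the {\em representative} $b+\varphi^nD$ is the set of strings whose first $n$ digits are those of $b$.

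\smallskip{\bf Expansions.}
A relation $p=\varphi P$ tells us how to carry.

\begin{lemma}[Expansion]\label{lem-exp}
Let $P\in\Z[x][Y]$, $N\ge0$ and $I=\gen{p-\varphi P,\varphi^N}$.
\begin{enumerate}
\item If $W\in\Z[x][Y]$ and $\varphi^sW\in I$ for some $s<N$, then $\overline W=0$.
\item Every $G\in\Z[x][Y]$ has a unique {\em expansion} $G\equiv\sum_{j<N}\varphi^jG_j\bmod I$, in which each $G_j$ is a polynomial in $Y$ whose coefficients are digits. It is computable in polynomial time. If $G$ and $P$ are free of $Y$, then the expansion lies in $D_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\varphi^sW=(p-\varphi P)U+\varphi^NV$. The polynomial $\varphi$ is prime in $\Z[x][Y]$ and does not divide $p-\varphi P$, so $\varphi^s$ divides $U$. Dividing by $\varphi^s$ gives $W\in\gen{p,\varphi}$.

(2) Divide $G$ by $\varphi$, and the remainder by $p$, to get
\[ G\ =\ G_0+pU+\varphi V\ \equiv\ G_0+\varphi(PU+V)\bmod I. \]
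Repeat with $PU+V$ in place of $G$, for $N$ rounds in all. The $x$-degree stays at most $\max(\deg_xG,\deg_x\varphi P)$, and each round adds only a polynomial amount to the $Y$-degree and to the bit length. For uniqueness, apply (1) to the difference of two expansions, at the first index $s$ where they differ.
\end{proof}

Here and in Theorem \ref{thm-root}, ``polynomial'' means polynomial in $N$, $\log p$ and the dense sizes of $\varphi$, $G$ and $P$.

\section{Main Results: Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

We start with the standard preprocessing. Let $f\not\equiv0\bmod p^k$, and write $f=p^l\tilde f$ with $p\nmid\tilde f$. If $l>0$ then $k\ge2$, and $p$ is irreducible. Indeed, if $p\equiv gh\bmod p^k$, then $p$ divides one factor, say $g$, and $(g/p)h\equiv1\bmod p$ makes $h$ a unit. So it suffices to factor $\tilde f$. By Theorem \ref{thm-CZ} and Lemma \ref{lem-hensel}, we can write $\tilde f$ as a unit times a product of monic polynomials, each a power of an irreducible modulo $p$.

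We therefore assume that $f$ is monic and $f\equiv\varphi^e\bmod p$. After scaling the factors by constants, any factorization of $f$ into two non-units reads
\begin{equation}\label{eq-fact}
f\equiv(\varphi^a-pu)(\varphi^{e-a}-pv)\bmod p^k,\qquad 1\le a<e,\quad u,v\in\Z[x].
\end{equation}

\subsection{From factors to the digits of $p$}

The proof of Theorem \ref{thm1} uses the hypothesis $k\le4$ only in the next lemma.

\begin{lemma}[Dichotomy]\label{lem-dich}
Let $k\le4$. If neither factor in \eqref{eq-fact} is Eisenstein, then $\varphi$ divides $f$ modulo $p^k$.
\end{lemma}

\begin{proof}
Since $u,v\in\gen{p,\varphi}$, both factors lie in $\gen{p^2,\varphi}$. So their product lies in $\gen{p^4,\varphi}\subseteq\gen{p^k,\varphi}$.
\end{proof}

\begin{theorem}[Reduction]\label{thm-red}
Let $a,k\ge1$. Then $f\bmod p^k$ has an Eisenstein factor $\varphi^a-pu$ if and only if
\begin{equation}\label{eq-main}
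f\in\gen{p-\varphi^ay,\ \varphi^{ak}}
\end{equation}
for some string $y\in D$ with nonzero first digit. Given such a $y$, one can compute $u$ efficiently.
\end{theorem}

\begin{proof}
Let $R=\Z[x]/\gen{p^k,\varphi^{ak}}$. Since $\m^{k+ak}$ vanishes in $R$, every element outside $\m$ is a unit of $R$. Its inverse is found by inverting modulo $\m$ and summing a geometric series.

Each of the ideals $\gen{\varphi^a-pu,\,p^k}$ and $\gen{p-\varphi^ay,\,\varphi^{ak}}$ contains both $p^k$ and $\varphi^{ak}$. Hence $\varphi^a-pu$ divides $f$ modulo $p^k$ iff it divides $f$ in $R$. Likewise, \eqref{eq-main} holds iff $p-\varphi^ay$ divides $f$ in $R$. When $uy=1$ in $R$ these two conditions agree, because
\[ p-\varphi^ay\ =\ -y\,(\varphi^a-pu). \]
So an Eisenstein factor exists iff \eqref{eq-main} holds for some $y\in\Z[x]\setminus\m$, and then we may take $u=y^{-1}$.

It remains to replace such a $y$ by a string. Let $y'\in D$ be its expansion modulo the ideal in \eqref{eq-main}. In $R$ we have $y'=y+t(p-\varphi^ay)$ for some $t$. Thus $y'\notin\m$, and
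\[ p-\varphi^ay'\ =\ (1-\varphi^at)(p-\varphi^ay). \]
As $1-\varphi^at$ is a unit of $R$, the string $y'$ satisfies \eqref{eq-main} too.
\end{proof}

\subsection{Algorithm to find the digits}

Let $G,P\in\Z[x][Y]$ and $N\ge0$. For $y$ in $\Z[x]$ or in $\Z[x][Y]$, put
\[ I(y)=\gen{p-\varphi P(y),\ \varphi^N}. \]
We call $y\in D$ a {\em root} if $G(y)\in I(y)$. Condition \eqref{eq-main} is the case $G=f$, $P=\varphi^{a-1}Y$, $N=ak$. The case $P=0$ is ordinary root finding in $\F_p[x]/\gen{\varphi^N}$.

\begin{algorithm}[ht]
\caption{Finding the roots in $b+\varphi^nD$}
\begin{algorithmic}[1]
\Procedure{Search}{$b,n$}
\State Compute the expansion $G(b+\varphi^nY)\equiv\sum_{j<N}\varphi^jG_j\bmod I(b+\varphi^nY)$.
\State If it is zero, output $b+\varphi^nD$ and return.
\State Let $s$ be least with $G_s\ne0$, and put $L=\overline{G_s}\in\F_q[Y]$.
\State For each digit $c$ with $L(\bar c)=0$, call \textsc{Search}$(b+\varphi^nc,\ n+1)$.
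\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm-root}
The call {\normalfont\textsc{Search}}$(0,0)$ runs in randomized polynomial time, and outputs disjoint representatives whose union is the set of roots.
\end{theorem}

\begin{proof}
In a call whose expansion is nonzero, write that expansion as $\varphi^sW(Y)$. Then $\overline W=L\ne0$ and
\begin{equation}\label{eq-node}
G(b+\varphi^nY)\equiv\varphi^sW(Y)\bmod I(b+\varphi^nY).
\end{equation}

{\em Running time.} Let $\bar c$ be a zero of $L$ of multiplicity $\mu$, and put $b'=b+\varphi^nc$. Replace $Y$ by $c+Y$ in \eqref{eq-node}, and expand $W(c+Y)$ modulo the resulting ideal as $\sum d_{ij}Y^i\varphi^j$, with digits $d_{ij}$. Since $\sum_i\bar d_{i0}Y^i=L(\bar c+Y)$, we have $d_{00}=0$ and $d_{\mu0}\ne0$. Hence
\[ t:=\min\{i+j : d_{ij}\ne0\}\qquad\text{satisfies}\qquad 1\le t\le\mu. \]
Now replace $Y$ by $\varphi Y$, to get
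\[ G(b'+\varphi^{n+1}Y)\ \equiv\ \sum d_{ij}Y^i\varphi^{s+i+j}\bmod I(b'+\varphi^{n+1}Y). \]
Distinct pairs $(i,j)$ give distinct monomials in $Y$ and $\varphi$, so there is nothing to carry. By uniqueness, the terms with $s+i+j<N$ form the expansion computed by the child call $(b',n+1)$. If that expansion is nonzero, then the child's values of $s$ and $L$ are
\[ s'=s+t>s\qquad\text{and}\qquad L'=\sum_{i+j=t}\bar d_{ij}Y^i,\quad\text{of degree at most }\mu. \]

Since $s$ increases and stays below $N$, the recursion has depth at most $N$. The multiplicities of the zeros of $L$ add up to at most $\deg L$, so the sum of $\deg L$ over a level of the recursion never increases. Thus there are at most $1+N\delta$ calls, where $\delta$ is the polynomially bounded degree of $L$ in the first call. Each call has $b\in D_n$ with $n\le N$, so it takes randomized polynomial time by Lemma \ref{lem-exp} and Theorem \ref{thm-CZ}.

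\smallskip
{\em Correctness.} Consider a call $(b,n)$ and a string $y=b+\varphi^nz$ with $z\in D$. Substitute $Y=z$ in the expansion. If the expansion is zero, then $y$ is a root. If it is nonzero and $y$ is a root, then $\varphi^sW(z)\in I(y)$ by \eqref{eq-node}, so $L(\bar z)=0$ by Lemma \ref{lem-exp}(1). Then $y$ lies in the representative of exactly one child. So every root reaches exactly one output.
\end{proof}

\subsection{Wrapping up Theorems \ref{thm1} \& \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Run \textsc{Search} with $G=f$, $P=\varphi^{a-1}Y$ and $N=ak$. An output $b+\varphi^nD$ contains a string $y$ with nonzero first digit iff $n=0$ (take $y=1$) or $b\notin\m$ (take $y=b$). Now apply Theorem \ref{thm-red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $e=1$, then $f$ is irreducible. Otherwise, test whether $\varphi$ divides $f$ modulo $p^k$, and use Theorem \ref{thm3} to look for an Eisenstein factor for each $1\le a<e$. If all these attempts fail, then $f$ is irreducible by Lemma \ref{lem-dich}.

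If one succeeds, make the factor monic (Lemma \ref{lem-hensel}) and divide. This splits $f$ into two monic polynomials of smaller degree, on which we recurse. Fewer than $\deg f$ splits occur in all.
\end{proof}

\subsection{Describing all the lifts: Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Up to units, we may take $f$ monic and $\tilde g=\Phi:=\varphi^a$, and consider only monic lifts $h$ (Lemma \ref{lem-hensel}). The map $h\mapsto f/h$ matches the lifts of $\varphi^a$ with those of $\varphi^{e-a}$, so we assume $2a\le e$. The cases $a=0$ and $k=1$ are trivial. Otherwise, each monic candidate can be written uniquely as
\[ h=\Phi-py,\qquad y=y_0+py_1+\cdots+p^{k-2}y_{k-2},\qquad y_i\in D_a. \]

If a lift exists, then \eqref{eq-fact} taken modulo $p^2$ shows that $(f-\varphi^e)/p\in\gen{p,\Phi}$. If this fails, report that there is no lift. Otherwise, compute $B,C\in\Z[x]$ with $f=\varphi^e+pB\Phi+p^2C$, and put
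\[ Q(Y)=\varphi^{e-2a}Y^2+BY+C. \]
Modulo $h$ we have $\Phi\equiv py$, and so $f\equiv p^2Q(y)$. As $h$ is monic, $p$ can be cancelled in $\Z[x]/\gen h$. Therefore
\begin{equation}\label{eq-quad}
h\text{ divides }f\text{ modulo }p^k\iff Q(y)\in\gen{p^{k-2},h}.
\end{equation}
For $k=2$, every candidate is a lift. For $k=3$, the condition is $Q(y_0)\in\gen{p,\Phi}$, with $y_1$ free. Theorem \ref{thm-root} with $P=0$ and $N=a$ describes these $y_0$.

Let $k=4$. Now $y_2$ is free, and $y_0$ must lie in one of the representatives just found. Fix one, and write $y_0=b+\varphi^nz$ with $z\in D_{a-n}$. By the output rule of \textsc{Search}, we can write $Q(b+\varphi^nY)=\Phi U(Y)+pV(Y)$. With $Q'$ the derivative of $Q$, this gives
\[ Q(y)\ \equiv\ Q(y_0)+pQ'(y_0)y_1\ \equiv\ p\big(y_0U(z)+V(z)+Q'(y_0)y_1\big)\bmod\gen{p^2,h}. \]
Put $E_1=(b+\varphi^nY)U+V$ and $E_2=Q'(b+\varphi^nY)$. Cancelling $p$ once more turns \eqref{eq-quad} into
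\[ E_1(z)+E_2(z)y_1\equiv0\bmod\gen{p,\Phi}. \]

Let $\val(w)$ be the largest $r\le a$ with $w\in\gen{p,\varphi^r}$. If $\val\,E_2(z)=r$, then this linear equation in $y_1$ is solvable iff $\val\,E_1(z)\ge r$. Its solutions then form one class modulo $\gen{p,\varphi^{a-r}}$, which is found by a division and has $q^r$ members in $D_a$. So the admissible $z$ with $\val\,E_2(z)=r$ form the set $T_{r,r}\setminus T_{r,r+1}$, where
\[ T_{r,r'}=\{z\in D_{a-n}\ :\ \val\,E_1(z)\ge r,\ \ \val\,E_2(z)\ge r'\}. \]

The set $T_{a,a+1}$ is empty. Each of the others is the intersection of $D_{a-n}$ with two root sets, given by Theorem \ref{thm-root} with $P=0$. Any two representatives are nested or disjoint. So $T_{r,r'}$ is described by polynomially many disjoint representatives, restricted to $D_{a-n}$, and its size can be read off from them. This describes all the lifts. Their number is
\[ \sum_{(b,n)}\ \sum_{r=0}^{a}q^{a+r}\big(|T_{r,r}|-|T_{r,r+1}|\big). \qedhere \]
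\end{proof}

\noindent
{\bf Remark.} Every lift of $\varphi^a$ is $h(1+pv)$ for a unique monic lift $h$ and a unique $v\bmod p^{k-1}$. So the non-monic lifts are described as well. For $\Delta\ge\deg h$, each $h$ accounts for $p^{(k-1)(\Delta-\deg h+1)}$ lifts of degree at most $\Delta$.

\section{Conclusion}

Factoring modulo $p^4$ comes down to finding Eisenstein factors, and these can be found for every $k$ in the same way as roots. For $k>4$, the proof of Lemma \ref{lem-dich} shows that the same algorithm factors any $f\equiv\varphi^e\bmod p$ that lies outside $\gen{p^4,\varphi}$.

The dichotomy itself fails at $k=5$. The polynomial $x^2-p^4$ is reducible modulo $p^5$, but neither $x$ nor an Eisenstein polynomial divides it. To handle $k=5$ along these lines, it would suffice to find the factors whose remainder modulo $\varphi$ is divisible by $p^2$ but not by $p^3$. We do not know how to do this.

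\appendix

\section{Standard tools}\label{app}

\begin{theorem}[\cite{CZ81}]\label{thm-CZ}
A nonzero polynomial of degree $d$ over $\F_q$ can be factored into irreducibles by a zero-error randomized algorithm in expected poly$(d,\log q)$ time.
\end{theorem}

\begin{lemma}[Hensel lifting, see \cite{Zas69}]\label{lem-hensel}
Let $f,g,h\in\Z[x]$ satisfy $f\equiv gh\bmod p$, where $g$ is monic and coprime to $h$ modulo $p$. In polynomial time one can compute $g^*\equiv g$ and $h^*\equiv h\bmod p$, with $g^*$ monic and $f\equiv g^*h^*\bmod p^k$.

In particular, every $f\not\equiv0\bmod p$ is, modulo $p^k$, a unit times a unique monic polynomial, which can be computed efficiently.
\end{lemma}

\begin{proof}
If $f=gh+p^jr$ with $j\ge1$, solve $r\equiv\alpha h+\beta g\bmod p$ with $\deg\alpha<\deg g$. Then $f\equiv(g+p^j\alpha)(h+p^j\beta)\bmod p^{j+1}$, and we iterate.

For the last statement, take $h$ constant, so that $h^*$ is a unit. Two monic associates have the same degree and divide each other, so they are equal.
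\end{proof}

\end{document}
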